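\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\title{Tuning without primitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the image of the Inou--Kiwi straightening map for every postcritically finite hyperbolic polynomial $f_0$, primitive or not. A generalized polynomial with fiberwise connected Julia set lies in the image if and only if it satisfies finitely many explicit conditions, located at the points where Fatou components of $f_0$ touch. For primitive $f_0$ there is no condition, and we recover the surjectivity theorem of Shen and Wang. For unicritical $f_0$ there is at most one, and we sharpen the satellite tuning theorem of Inou and Wang. The proof is a direct quasiconformal surgery.
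\end{abstract}
\maketitle

\section{Introduction}

Tuning replaces the bounded Fatou components of a postcritically finite hyperbolic polynomial $f_0$ by copies of the filled Julia set of another map $g$. In degree two it produces the small copies of the Mandelbrot set \cite{DH2,Ha}. There every $g$ with connected Julia set is allowed if $f_0$ is \emph{primitive}, that is, if its bounded Fatou components have disjoint closures. Otherwise $z^2+1/4$ must be left out. The problem list \cite{Bi} asks whether tunings are always realized by polynomials, and whether they can be built by quasiconformal (qc) surgery.

Inou and Kiwi \cite{IK} set up the problem in all degrees. They defined a straightening map $\chi:\cR(f_0)\to\cC(T)$, from the polynomials renormalizable with the combinatorics of $f_0$ to the connectedness locus over the mapping scheme $T$ of $f_0$. To tune $f_0$ by $g$ is to solve $\chi(f)=g$. They proved that $\chi$ is injective, and that its image contains the hyperbolic maps and the postcritically finite maps outside an algebraic set. They asked what the image is. Shen and Wang \cite{SW} proved their conjecture that for primitive $f_0$ the map $\chi$ is onto and its domain is connected. Wang \cite{Wa} then proved bijectivity for a class of primitive non-hyperbolic polynomials with two critical points. In the non-primitive case, Inou and Wang \cite{IW} showed that a critically periodic \emph{unicritical} polynomial can be tuned by any polynomial of the same degree with connected Julia set and no parabolic fixed point.

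We find the image for all postcritically finite hyperbolic $f_0$. By a \emph{component} we mean a bounded Fatou component of $f_0$. A \emph{contact point} is a point on the boundaries of two components. Let $|T|$ be the set of components containing a critical point, and let $\cP\supset|T|$ be the finite set of components in their forward orbits. A map $g\in\cC(T)$ assigns to each component $W$ a fiber $K_W(g)$ of its filled Julia set. It assigns to each preperiodic $x\in\partial W$ a point $p_W(x)\in K_W(g)$, where the ray of $g$ whose angle is the internal angle of $x$ lands (see \S\ref{sec:def}).

We say that $W$ is \emph{$g$-linked} to $W'\neq W$ if the regulated arc between their centers is covered by the closures of finitely many components $W=W_0,W_1,\dots,W_m=W'$, crossed in this order, and the contact points $x_i\in\partial W_{i-1}\cap\partial W_i$ satisfy
$$p_{W_i}(x_i)=p_{W_i}(x_{i+1})\qquad(0<i<m).$$
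We then call $p_W(x_1)$ the \emph{link point}.

\begin{maintheorem}
Let $f_0$ be any postcritically finite hyperbolic polynomial, with an internal angle system. Then $\chi$ is a bijection from $\cR(f_0)$ onto the set of $g\in\cC(T)$ with the following properties:
\begin{itemize}
\item[(A1)] for each $v\in|T|$ and each periodic contact point $x\in\partial v$, the periodic point $p_v(x)$ is repelling;
\item[(A2)] whenever $v\in|T|$ is $g$-linked to a component in $\cP$, the link point is not a critical point of $g$.
\end{itemize}
\end{maintheorem}

Both conditions concern finitely many rational rays of $g$. Nothing else is required: $g$ may have other neutral cycles, and its Julia set need not be locally connected.

\begin{corollary}
\begin{enumerate}
\item $\chi$ is onto $\cC(T)$ if and only if $f_0$ is primitive.
\item If all critical points of $f_0$ are periodic, the image of $\chi$ is defined by \textup{(A1)} alone. If $f_0$ is unicritical and not primitive, the only condition is that one specified fixed ray of $g$ lands at a repelling point.
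\item There is a cubic $f_0$ for which $\cR(f_0)$ is disconnected.
\end{enumerate}
\end{corollary}

Part (1) contains the surjectivity theorem of \cite{SW}, and part (2) contains the theorem of \cite{IW}. By part (3), the connectedness statement of \cite{SW} does not extend. We do not treat non-hyperbolic $f_0$.

As in \cite{SW}, we begin by inserting $g$ into a polynomial to obtain a quasiregular map. Orbits can cross the region of interpolation infinitely often. Shen and Wang overcome this with Thurston's algorithm and Kahn's distortion bounds \cite{Kahn}, for puzzle pieces whose boundaries avoid the small Julia sets. Such pieces do not exist when small Julia sets touch. Instead we arrange that the part of the interpolation region that does not escape at once lies in finitely many strips. Widening the ends of these strips, on a set of small area, makes room to re-embed that part conformally. All the non-holomorphic behavior is then in the basin of infinity, and Shishikura's principle \cite{Sh} applies. Surgery in invariant sectors at repelling points goes back to Branner--Douady \cite{BD} and Epstein--Yampolsky \cite{EY}, and intertwining surgery is the method of \cite{IW}.

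Section~\ref{sec:def} contains the definitions. Section~\ref{sec:lam} provides a combinatorial model of the tuning and a criterion for recognizing its lamination. We build the puzzle in \S\ref{sec:puzzle} and prove two qc extension results in \S\ref{sec:qc}. The surgery and the proofs of the results above are in \S\ref{sec:surgery}.

\section{The straightening map}\label{sec:def}

\subsection{Rays and laminations}
Let $\cC_d$ be the set of monic centered polynomials of degree $d\ge2$ with connected Julia set. For $f\in\cC_d$ we write $K(f)$, $J(f)$, $\phi_f$ and $R_f(t)$ for the filled Julia set, the Julia set, the B\"ottcher map and the external ray of angle $t$. A periodic ray lands at a repelling or parabolic periodic point, and all rays landing there are periodic \cite{Mi}. The \emph{rational lamination} $\lambda(f)$ identifies two rational angles when their rays land together. Put $m_d(t)=dt \bmod 1$.

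\begin{Theorem}[Kiwi \cite{Ki}; see also {\cite[Theorem 5.17]{IK}}]\label{thm:kiwi}
An equivalence relation $\lambda$ on $\Q/\Z$ equals $\lambda(f)$ for some $f\in\cC_d$ if and only if:
\begin{itemize}
\item[(L1)] $\lambda$ is closed in $\Q/\Z\times\Q/\Z$;
\item[(L2)] its classes are finite;
\item[(L3)] distinct classes are unlinked;
\item[(L4)] $m_d$ maps classes onto classes;
\item[(L5)] if $(s,t)$ is a complementary arc of a class, then $(ds,dt)$ is a complementary arc of the image class.
\end{itemize}
In that case $f$ can be chosen without neutral cycles.
\end{Theorem}

\subsection{The polynomial $f_0$}
Fix a postcritically finite hyperbolic $f_0\in\cC_d$. We exclude $f_0=z^d$, for which the Main Theorem is trivial.

We use the standard facts on regulated arcs \cite{DH1,Po}. Each component is a Jordan domain with a center and internal rays. Any $a,a'\in K(f_0)$ are joined by a unique arc $[a,a']\subset K(f_0)$ that meets the closures of components along internal rays. Its diameter tends to $0$ with $|a-a'|$. If it has no critical point in its interior, $f_0$ maps it injectively onto a regulated arc.

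A \emph{cut point} is a point where at least two rays land. Cut points on the boundary of a component are preperiodic \cite[Lemma 3.1]{SW}. Since $f_0$ is a local homeomorphism near $J(f_0)$, a point $x$ is a contact point if and only if $f_0(x)$ is one.

\begin{Lemma}\label{lem:dense}
Every non-degenerate regulated arc meets a component.
\end{Lemma}
\begin{proof}
Otherwise all iterates are injective on the arc. By expansion there is $\varepsilon>0$ such that all high iterates of any non-degenerate continuum in $J(f_0)$ have diameter at least $\varepsilon$. Divide the arc into $k$ subarcs. Under a high iterate, any two division points are joined by a regulated arc of diameter at least $\varepsilon$. So their mutual distances have a positive lower bound independent of $k$. This is impossible for large $k$.
\end{proof}

The rays landing at a preperiodic cut point $x$ divide the plane into sectors. The pair of rays bounding a sector, or the pair of their angles, is a \emph{leaf}. If $x\in\partial W$, the leaf bounding the sector that contains $W$ is a \emph{$W$-leaf}, and its other side is an (open) \emph{wake} of $W$. Let $\Theta_W$ be the closed set of angles whose rays lie in no wake of $W$. These rays land on $\partial W$, and every preperiodic point of $\partial W$ receives one or two of them.

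\subsection{Renormalization}
We follow \cite{IK}. Let $\delta(W)$ be the degree of $f_0|W$. For $v\in|T|$ let $r(v)\ge1$ be minimal with $\sigma(v):=f_0^{r(v)}(v)\in|T|$. A \emph{generalized polynomial} over $T=(|T|,\sigma,\delta)$ is a map $g(v,z)=(\sigma(v),g_v(z))$ of $|T|\times\C$, with $g_v$ monic centered of degree $\delta(v)$. The set $\cC(T)$ consists of those whose filled Julia set has connected fibers $K_v(g)$. B\"ottcher maps and rays are defined in each fiber.

Let $\cC(f_0)=\{f\in\cC_d:\lambda(f)\supset\lambda(f_0)\}$. For $f\in\cC(f_0)$ and preperiodic $x\in J(f_0)$, the rays of $f$ with the angles of $x$ land at a single point $b_f(x)$. Thus leaves and wakes make sense in the plane of $f$. The \emph{small filled Julia set} $K_W(f)$ is $K(f)$ minus the wakes of $W$. It is connected, and $f(K_W(f))=K_{f_0(W)}(f)$ \cite[\S3]{IK}. For $W\ne W'$ the sets $K_W(f)$ and $K_{W'}(f)$ lie on opposite closed sides of a leaf, so they share at most one point.

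A map $f\in\cC(f_0)$ belongs to $\cR(f_0)$ if there are disks $K_v(f)\subset U_v\Subset U'_v$, $v\in|T|$, such that each $f^{r(v)}:U_v\to U'_{\sigma(v)}$ is proper of degree $\delta(v)$. These maps form a polynomial-like map $F$ over $T$, the \emph{renormalization}, whose filled Julia set has fibers $K_v(f)$. For primitive $f_0$ one has $\cR(f_0)=\cC(f_0)$.

An \emph{internal angle system} consists of orientation preserving homeomorphisms $\alpha_v:\partial v\to\R/\Z$ with $\alpha_{\sigma(v)}\circ f_0^{r(v)}=\delta(v)\alpha_v$. Choose $\theta_v\in\Theta_v$ landing at $\alpha_v^{-1}(0)$, taking the counterclockwise one if there are two. Then $d^{r(v)}\theta_v=\theta_{\sigma(v)}$. By \cite[Theorem A]{IK} there is a unique $\chi(f)\in\cC(T)$ admitting a hybrid conjugacy from $F$ that sends the access of each $R_f(\theta_v)$ to the access of angle $0$. Here hybrid means qc, with $\bar\partial=0$ a.e.\ on the filled Julia set. By \cite[Theorem B]{IK}, $\chi$ is injective. So only its image is at issue.

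For a component $W\notin|T|$, let $v=f_0^k(W)$ be the first critical component in its orbit. Put $\alpha_W=\alpha_v\circ f_0^k$, $K_W(g)=K_v(g)$ and $g_W=\mathrm{id}$. For every $W$ and every preperiodic $x\in\partial W$, let $p_W(x)\in K_W(g)$ be the landing point of the ray of angle $\alpha_W(x)$. Then $g_W(p_W(x))=p_{f_0(W)}(f_0(x))$.

\section{Rational laminations}\label{sec:lam}

The following criterion plays the role of \cite[Proposition 3.2]{SW}.

\begin{Proposition}\label{prop:criterion}
Let $f\in\cC_d$. If the two angles of every $v$-leaf, $v\in|T|$, are $\lambda(f)$-equivalent, then $f\in\cC(f_0)$.
\end{Proposition}

\begin{Lemma}\label{lem:sibling}
Let $f\in\cC_d$. Let $G\subset\R/\Z$ be a closed set on which $m_d$ is injective and preserves cyclic order. Suppose that the endpoints of each complementary arc of $G$ are $\lambda(f)$-equivalent. If $s,t\in G$ are rational and $ds\sim dt$ in $\lambda(f)$, then $s\sim t$.
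\end{Lemma}
\begin{proof}
Suppose not, and let $(s_1,s_2)\ni t$ be a complementary arc of the class of $s$. If some $s_i$ were in a complementary arc $(a,a')$ of $G$, then (L3) would put $a,a'$ in the class of $s$. This would give $t\in(s_1,s_2)\subset(a,a')$, which is false. So $s_1,s_2\in G$, and hence $dt\in(ds_1,ds_2)$. By (L4) and (L5), $dt\not\sim ds$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Call a leaf \emph{realized} if its angles are $\lambda(f)$-equivalent. We must realize all leaves.

{\bf Step 1.} \emph{A leaf is realized if its image is.} Let $x$ be its landing point. For each $v\in|T|$ take the wake of $v$ whose closure contains $x$. Let $G$ be the set of angles whose rays lie in all these closed wakes. It contains the angles of $x$, and its complementary arcs are bounded by $v$-leaves. The part of $K(f_0)$ in all the closed wakes contains the regulated arc between any two of its points, and it contains no critical point. So $f_0$ is injective on it. It follows that $m_d$ is injective on $G$. Also, $f_0$ is injective on the tree formed by three rays with angles in $G$ and the regulated arcs between their landing points, so $m_d$ preserves cyclic order on $G$. Now apply Lemma~\ref{lem:sibling}.

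Since every component eventually maps to a critical one, all $W$-leaves are realized, for all $W$.

{\bf Step 2.} Let $(s,t)$ be the arc of angles of a sector at $x$ whose leaf is not a $W$-leaf for any $W$. Take a regulated arc from $x$ into the sector. By Lemma~\ref{lem:dense} it enters components $W_j$ at points $x_j\to x$, $x_j\ne x$. The $W_j$-leaves at $x_j$ bound increasing arcs $(s_j,t_j)\subset(s,t)$. Since $J(f_0)$ is locally connected, the limits of $s_j$ and $t_j$ land at $x$, so they are $s$ and $t$. By (L1) the leaf is realized.
\end{proof}

We say that $f\in\cC(f_0)$ \emph{follows} $g\in\cC(T)$ if, for every component $W$ and all preperiodic $x,x'\in\partial W$,
\begin{equation}\label{eq:follow}
b_f(x)=b_f(x')\iff p_W(x)=p_W(x').
\end{equation}
It suffices to check this for $W\in|T|$. Indeed, for $W\notin|T|$, Lemma~\ref{lem:sibling} with $G=\Theta_W$ shows that $b_f(x)=b_f(x')$ if and only if $b_f(f_0(x))=b_f(f_0(x'))$.

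\begin{Theorem}[Combinatorial tuning, {\cite[\S5]{IK}}; restated in {\cite[Theorem 6.12]{In}}]\label{thm:comb}
For every $g\in\cC(T)$ there is a relation $\lambda\supset\lambda(f_0)$ satisfying \textup{(L1)--(L5)} whose combinatorial straightening is the rational lamination of $g$. That is, two rational angles in $\Theta_v$, $v\in|T|$, landing at $x$ and $x'$, are $\lambda$-equivalent if and only if $p_v(x)=p_v(x')$.
\end{Theorem}

By Theorems~\ref{thm:kiwi} and~\ref{thm:comb}, \emph{every $g\in\cC(T)$ is followed by some $f_1\in\cC(f_0)$ without neutral cycles.} We make no assumption that $f_1$ is renormalizable.

\begin{Lemma}\label{lem:chain}
Suppose that $f$ follows $g$. Let $W\neq W'$ be components, and let $x\in\partial W$, $x'\in\partial W'$ be preperiodic points with $b_f(x)=b_f(x')$. Then $W$ is $g$-linked to $W'$, with link point $p_W(x)$.
\end{Lemma}
\begin{proof}
Let $u$ be a point where the regulated arc between the centers enters or leaves a component. Then $u$ is a preperiodic cut point. Either $u\in\{x,x'\}$, or the rays at $u$ separate those at $x$ from those at $x'$. By (L3), $b_f(u)=b_f(x)$. By (L2) there are only finitely many such $u$. Lemma~\ref{lem:dense} shows that the closures of finitely many components cover the arc, and \eqref{eq:follow} gives the required equalities.
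\end{proof}

\section{A Yoccoz puzzle with contact vertices}\label{sec:puzzle}

Let $Z$ be a finite forward invariant set of cut points. For $W\in\cP$ and $n\ge0$, remove from $\C$ the set $f_0^{-n}(Z)$ and the rays landing on it. Let $P^n_W$ be the piece that contains $W$. It is bounded by finitely many leaves. Their landing points are its \emph{vertices}, and the \emph{wake} of such a leaf is the side that does not contain $W$. A vertex is \emph{inner} if it lies on $\partial W$, and \emph{outer} otherwise. A leaf of $P^{n+1}_W$ that is not a leaf of $P^n_W$ is \emph{new}.

\begin{Theorem}\label{thm:puzzle}
The set $Z$ can be chosen so that the following hold for all $n\ge 0$ and $W\in\cP$.
\begin{enumerate}
\item The pieces $P^n_W$, $W\in\cP$, are pairwise disjoint, $f_0:P^{n+1}_W\to P^n_{f_0(W)}$ is proper of degree $\delta(W)$, and $K(f_0)\cap\bigcap_k\ov{P^k_W}=\ov W$.
\item Inner vertices are contact points. If $y$ is an outer vertex of $P^n_W$, then $f_0^n(y)$ is not periodic.
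\item The wake of a new leaf contains at most one vertex of $P^n_W$, and that vertex is outer.
\item If $y\ne y'$ are vertices of $P^n_W$ or $P^{n+1}_W$ and $y$ is outer, then $b_f(y)\ne b_f(y')$ for every $f\in\cC(f_0)$.
\end{enumerate}
\end{Theorem}

Let $H$ be the Hubbard tree, that is, the regulated hull of the centers of the components in $\cP$. Every point of $H\cap J(f_0)$ is a cut point. Let $X$ be the finite set $H\cap\bigcup_{W\in\cP}\partial W$, and let $X'$ be the set of non-contact points in $X$. Let $\mathcal E$ be the finite set of germs of arcs of $H$ that start at a point $x\in X'\cap\partial W$ and leave $\ov W$. The map $f_0$ acts on $\mathcal E$. By Lemma~\ref{lem:dense}, every arc representing such a germ crosses infinitely many components.

The centers of the components in $\cP$, the branch points of $H$ and the points of $X$ form a finite forward invariant set $V_H$. It cuts $H$ into edges, each mapped homeomorphically onto a union of edges. For results close to the next lemma, see \cite[\S2]{GZ}.

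\begin{Lemma}\label{lem:ystar}
The edge $I$ representing a germ in $\mathcal E$ has in its interior a preperiodic point of $J(f_0)$ whose orbit avoids $X'$.
\end{Lemma}
\begin{proof}
An isolated point of $I\cap J(f_0)$ in the interior of $I$ is a contact point, and will do. If there is none, $I\cap J(f_0)$ is uncountable, so uncountably many of its points have orbits avoiding $V_H$. These points have distinct itineraries through the edges. Indeed, by Lemma~\ref{lem:dense} any two of them are separated by a center, which eventually maps into $V_H$.

The finite transition graph of the edges thus has uncountably many infinite paths from $I$. Hence infinitely many primitive closed paths can be reached from $I$. Each is followed by a periodic point, and the points of $V_H$ account for only finitely many of them. So some periodic orbit outside $V_H$ has an iterated preimage in $I$. This orbit lies in $J(f_0)$, since all attracting cycles lie in $V_H$.
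\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:puzzle}]
We choose a point $y_e$ on each germ $e\in\mathcal E$. For each cycle $e_0,\dots,e_{p-1}$ of germs, take the point given by Lemma~\ref{lem:ystar} for $e_0$, and pull it back many times along the cycle. These preimages converge to the base point of $e_0$. Let $y_{e_0}$ be one of them, and put $y_{e_j}=f_0^j(y_{e_0})$ for $j<p$. For non-periodic $e$, define $y_e$ inductively by $f_0(y_e)=y_{f_0(e)}$.

Let $Z$ consist of $X\setminus X'$ and the forward orbits of the $y_e$. Call the arc from the base point of $e$ to $y_e$ an \emph{arm}. If we pull back far enough, then no $y_e$ is periodic and the arms meet only at base points. Moreover, the interior of an arm contains no point of $V_H\cup Z$. Note also that $Z\cap X'=\emptyset$.

The vertices of $P^0_W$ are therefore the contact points in $H\cap\partial W$ and the tips of the arms based on $\partial W$. The only center of a component in $\cP$ that lies in $P^0_W$ is that of $W$. This gives the first two assertions of (1), and then (2) by pulling back.

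If the last assertion of (1) failed, Lemma~\ref{lem:dense} would give a center $c\notin W$ lying in every $P^k_W$. By the degree statement, $f_0^k(c)\in P^0_{f_0^k(W)}$ would never be the center of $f_0^k(W)$. But $f_0^k(c)$ is eventually the center of a component in $\cP$, a contradiction.

The outer vertices of $P^n_W$ are the tips of lifts of arms, which we also call arms. Consider a new leaf of $P^1_W$, with vertex $w$. If $w\notin H$, its wake misses $Z$. If $w\in H$, then $w$ lies on the arm of the last germ $e=e_{p-1}$ of a cycle. In that case $f_0^p(w)=y_e$, and $y_e$ is the only vertex in the wake. This proves (3) for $n=0$. In general, the part of $P^n_W$ in the wake of a new leaf is mapped homeomorphically by $f_0^n$ onto such a region for $n=0$, and (3) follows.

For (4), suppose that $b_f(y)=b_f(y')$. If $y$ and $y'$ lie on one arm, applying $f^n$ gives $b_f(w)=b_f(y_e)$ for a pair $w,y_e$ as above. Then $f^p$ fixes $b_f(y_e)$, although the angles of $y_e$ are not periodic. This is impossible. Otherwise $[y,y']$ contains the arm of $y$, so it contains infinitely many preperiodic cut points separating $y$ from $y'$. By (L3) all their rays land at $b_f(y)$, contradicting (L2).
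\end{proof}

\section{Quasiconformal maps of strips and corners}\label{sec:qc}

All conformal structures below are measurable and of bounded dilatation. We use freely that points and analytic arcs are removable for qc homeomorphisms.

Put $S_c=\R\times[-c,c]\subset\C$. A conformal structure $\mu$ on $S_3$ is \emph{periodic} at an end $\pm\infty$ if it is invariant under $\zeta\mapsto\zeta+1$ near that end. Its \emph{modulus} $m^\pm(\mu)$ there is the modulus of the annulus obtained by dividing that end of $(S_2,\mu)$ by the translation.

\begin{Theorem}\label{thm:strip}
Let $\mu,\nu$ be conformal structures on $S_3$, periodic at both ends, with $m^\pm(\nu)\le m^\pm(\mu)$. Then there is a qc homeomorphism $\eta$ of $S_3$, equal to the identity on $\partial S_3$, such that $\eta^*\nu=\mu$ on $\eta^{-1}(S_1)$.
\end{Theorem}

\begin{Lemma}\label{lem:collar}
A qc homeomorphism $\eta$ of $S_2$ with $\eta(\zeta)-\zeta$ bounded extends to a qc homeomorphism of $S_3$ that is the identity on $\partial S_3$.
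\end{Lemma}
\begin{proof}
By repeated reflection $\eta$ extends to a qc map of $\C$. So on each boundary line it induces a quasisymmetric $h:\R\to\R$ with $h-\mathrm{id}$ bounded. Its Beurling--Ahlfors extension \cite{Ah} is
$$\hat h(x+iy)=\frac12\int_0^1\big(h(x+ty)+h(x-ty)\big)\,dt+i\int_0^1\big(h(x+ty)-h(x-ty)\big)\,dt .$$
Here $\hat h-\mathrm{id}$ is bounded and has gradient $O(1/y)$. For large $y_0$, cutting off $\hat h-\mathrm{id}$ smoothly in $y_0\le y\le2y_0$ gives a qc homeomorphism of the half-plane that is the identity for $y\ge2y_0$. Conjugate it by a vertical dilation to make it fit in the collar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
Near each end, change $\nu$ on $S_2\setminus S_1$ by moving its Beltrami coefficient along a segment toward that of a large vertical stretch. The modulus varies continuously and finally exceeds $m^\pm(\mu)$. So we may assume that $m^\pm(\nu)=m^\pm(\mu)=:m^\pm$.

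Let $u_\mu,u_\nu$ be qc homeomorphisms of $S_2$ that fix the ends and send $\mu,\nu$ to the standard structure. Near $+\infty$ there is also a conformal coordinate for $\mu$, with values in $S_2$, that conjugates the unit translation to the translation by $4/m^+$. It differs from $u_\mu$ by a conformal germ at the end of $S_2$ preserving the boundary lines. By reflection in the coordinate $e^{-\pi\zeta/4}$, such a germ is a translation plus $o(1)$. The same argument applies at $-\infty$ and to $\nu$. Therefore the real parts of $u_\mu(\zeta)$ and $u_\nu(\zeta)$ are both $(4/m^\pm)\operatorname{Re}\zeta+O(1)$ near $\pm\infty$. Hence $\eta=u_\nu^{-1}\circ u_\mu$ has bounded displacement, and Lemma~\ref{lem:collar} applies.
\end{proof}

Let $\beta:\partial D\to\partial\hat D$ be an orientation preserving homeomorphism between boundaries of Jordan domains. A \emph{local extension} at $z\in\partial D$ is a homeomorphism between relative neighborhoods of $z$ in $\ov D$ and of $\beta(z)$ in the closure of $\hat D$, which is qc in the interior and equals $\beta$ on $\partial D$.

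\begin{Lemma}\label{lem:corner}
\begin{enumerate}
\item If $\beta$ has a local extension at every point, it has a qc extension $D\to\hat D$. This can be taken to agree with given local extensions near finitely many points.
\item Suppose that $D$ and $\hat D$ are invariant near $z$ and $\beta(z)$ under attracting conformal germs $\tau$ and $\hat\tau$ fixing these points, with $\beta\circ\tau=\hat\tau\circ\beta$. If $\beta$ has local extensions at all nearby points other than $z$, it has one at $z$ conjugating $\tau$ to $\hat\tau$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) In Riemann coordinates $\beta$ is locally quasisymmetric, by reflection. So it is quasisymmetric and extends. For the second claim, cut off small neighborhoods of the given points by crosscuts, and apply the first claim to the remaining domain.

(2) The quotients of the two germs of domains by $\tau$ and $\hat\tau$ are annuli. The induced boundary map extends to a qc map of the annuli: extend it near a transversal arc, cut along the arc, and use (1). After composition with a suitable number of Dehn twists, this map lifts to an extension of $\beta$.
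\end{proof}

\section{Qc surgery and proof of the Main Theorem}\label{sec:surgery}

Fix $g\in\cC(T)$ satisfying (A1) and (A2). Let $f_1\in\cC(f_0)$ follow $g$ and have no neutral cycles, and let $Z$ be given by Theorem~\ref{thm:puzzle}.

\subsection{Thinned puzzle pieces}
Since $f_0$ is hyperbolic, it is its own tuning by the maps $z^{\delta(v)}$. So there are qc maps $h_W$ near $\ov W$, $W\in\cP$, with
$$h_W=e^{2\pi i\alpha_W}\ \text{ on }\partial W,\qquad h_{f_0(W)}\circ f_0=(h_W)^{\delta(W)} .$$
Outside $\ov W$, let $\psi_W$ be $h_W$ followed by the inverse B\"ottcher map of $K_W(g)$. It is qc, and $\psi_{f_0(W)}\circ f_0=g_W\circ\psi_W$. At preperiodic points $x\in\partial W$ put $\psi_W(x)=p_W(x)$.

Let $\Theta$ be the set of angles of $Z$. For $\theta\in\Theta$ of preperiod $j$, put $\varepsilon_\theta=2^{-j}\varepsilon$. For $f\in\{f_0,f_1\}$ write $\phi_f=e^{\rho+2\pi it}$, and let $N^0(f)$ be the closure of
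$$\{\rho\ge1\}\cup\bigcup_{\theta\in\Theta}\{\rho>0,\ |t-\theta|\le\varepsilon_\theta\rho\}.$$
This set is forward invariant. Its preimage $N^k(f)=f^{-k}(N^0(f))$ consists of $\{\rho\ge d^{-k}\}$, sectors of slope $\varepsilon_{d^k\theta}$ about the rays $\theta\in m_d^{-k}(\Theta)$, and the landing points of these rays. Take $\varepsilon$ so small that the sectors of $N^1$ are disjoint in $\{0<\rho\le1\}$. The map $b=\phi_{f_1}^{-1}\circ\phi_{f_0}$ extends continuously to $N^k(f_0)$, with $b=b_{f_1}$ at the landing points.

Fix a large $n$ and put $N=N^n$, $N'=N^{n+1}$. Define
\begin{align*}
Y_W(f)&=\C\setminus\big(N(f)\cup\text{the wakes of the leaves of }P^n_W\big),\\
Y'_W(f)&=\C\setminus\big(N'(f)\cup\text{the wakes of the leaves of }P^{n+1}_W\big).
\end{align*}
For $f_0$ these are Jordan domains. By Theorem~\ref{thm:puzzle}(1), we may assume that their closures lie where $h_W$ is defined and satisfies its functional equation. For $f_1$ they are bounded by the $b$-images of the same curves. They are pinched wherever $b$ identifies vertices, so each is a finite union of Jordan domains. The sets $Y_W(f)$, $W\in\cP$, are pairwise disjoint.

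For a new leaf $\ell$ of $P^{n+1}_W$, let $R_\ell(f)$ be the part of $Y_W(f)$ in the wake of $\ell$. Then
\begin{equation}\label{eq:A}
Y_W(f)\setminus Y'_W(f)\subset N'(f)\cup\bigcup_\ell R_\ell(f).
\end{equation}
By Theorem~\ref{thm:puzzle}(2)--(4), $R_\ell(f)$ is a Jordan domain with one or two vertices on its boundary, and these are not periodic. The rest of $\partial R_\ell(f)$ lies in the interior of $N'(f)$. Here we use that at an outer vertex of $P^n_W$ the angles $d^n\theta$ are not periodic, so the sectors of $N'$ are strictly wider than those of $N$.

Let $V(f)$ be the finite set of landing points of the rays with angles in $m_d^{-n-1}(\Theta)$. Its periodic points are repelling. Let $q$ be a common period of the periodic angles in $\Theta$. At periodic $z\in V(f)$, let $\tau_z$ be the local inverse of $f^q$ fixing $z$. At the other $z\in V(f)$, let $\tau_z$ be the lift of $\tau_{f(z)}$ by $f$ that preserves the rays landing at $z$. Each $\tau_z$ is an attracting conformal germ. All the sets just defined are $\tau_z$-invariant near $z$, and $b$ conjugates the germs of $f_0$ to those of $f_1$ on $N'(f_0)$. A \emph{corner} of such a set at $z$ is one of its components in a small punctured neighborhood of $z$.

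The germ $\tau_x$ of $f_0$ can be defined in the same way at any preperiodic $x\in\partial W$. In the coordinate $\log h_W$ it is a real contraction. So $h_W$ sends a ray landing at $x$ into a Stolz angle, and it does the same to the exterior corner of $Y_W(f_0)$ or $Y'_W(f_0)$ at an inner vertex $x$. Lindel\"of's theorem gives:
\begin{equation}\label{eq:stolz}
\text{in these sets, $\psi_W(z)\to p_W(x)$ as $z\to x$, through the access of angle $\alpha_W(x)$.}
\end{equation}
Put
$$Y_W(g)=\psi_W\big(Y_W(f_0)\setminus\ov W\big)\cup\big(K_W(g)\setminus\{p_W(x):x\text{ an inner vertex of }P^n_W\}\big),$$
and define $Y'_W(g)$ in the same way from $Y'_W(f_0)$ and $P^{n+1}_W$. By \eqref{eq:stolz} these sets are open, with boundaries $\psi_W(\partial Y_W(f_0))$ and $\psi_W(\partial Y'_W(f_0))$. Also $g_W^{-1}(Y_{f_0(W)}(g))=Y'_W(g)$.

From now on, $N,N',Y_W,Y'_W,R_\ell$ and $V$ without an argument refer to $f_1$.

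\subsection{Inserting $g$}
Let $M_W=\ov{Y_W(f_0)}\setminus\big(Y'_W(f_0)\cup\bigcup_\ell R_\ell(f_0)\big)$, a compact subset of $N'(f_0)$.

\begin{Proposition}\label{prop:insert}
There are homeomorphisms $\Phi_W:\ov{Y_W}\to\ov{Y_W(g)}$, $W\in\cP$, qc in $Y_W$, such that:
\begin{enumerate}
\item $\Phi_W\circ b=\psi_W$ on $M_W$, and $\Phi_W(Y'_W)=Y'_W(g)$;
\item $\Phi_{f_0(W)}\circ f_1=g_W\circ\Phi_W$ on $\partial Y'_W$, and in $Y'_W$ near each of its vertices;
\item $\Phi_W$ extends to a qc map on a neighborhood of $\wt K_W:=\Phi_W^{-1}(K_W(g))$. For each inner vertex $x$ of $P^{n+1}_W$, the extension sends the rays of $f_1$ with the angles of $x$ to the access of angle $\alpha_W(x)$.
\end{enumerate}
\end{Proposition}
\begin{proof}
By \eqref{eq:follow} and Theorem~\ref{thm:puzzle}(4), the maps $b$ and $\psi_W$ identify the same pairs of points of $M_W$, namely the inner vertices with the same image under $p_W$. So $\Phi_W=\psi_W\circ b^{-1}$ is a homeomorphism on $b(M_W)$. Near every point other than a vertex, this formula defines a qc map. The closed curves bounding $Y'_W$ and $Y'_W(g)$ have the same self-contacts. Hence $\Phi_W$ matches the boundaries of their components.

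By Lemma~\ref{lem:corner}, $b^{-1}$ extends to a qc map $R_\ell\to R_\ell(f_0)$. Composing with $\psi_W$ defines $\Phi_W$ on $R_\ell$. In the same way we extend $\Phi_W$ over the exterior corners of $Y_W$ at its inner vertices, passing through the exterior corners of $Y_W(f_0)$.

Next we treat the corners of $Y'_W$. The maps $f_1$ and $g_W$ send corresponding corners of $Y'_W$ and $Y'_W(g)$ conformally onto corresponding corners of $Y_{f_0(W)}$ and $Y_{f_0(W)}(g)$. They respect the boundary correspondence. By Theorem~\ref{thm:puzzle}(2), a periodic vertex comes from a periodic contact point $x\in\partial W$. At such a vertex the corners of $Y_W$ and $Y'_W$ coincide. The vertex is repelling for $f_1$, and $p_W(x)$ is repelling for $g$ by (A1). Apply Lemma~\ref{lem:corner}(2) to the inverse return maps of one corner in each cycle, and transport the result around the cycle. At the other vertices, define $\Phi_W=g_W^{-1}\circ\Phi_{f_0(W)}\circ f_1$ in each corner, by induction on the preperiod.

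Finally, fill in each component of $Y'_W$ by Lemma~\ref{lem:corner}(1). Properties (1) and (2) hold by construction, and (3) follows from removability and \eqref{eq:stolz}.
\end{proof}

Let $Y$, $Y'$ and $\wt K$ be the unions over $W\in\cP$ of $Y_W$, $Y'_W$ and $\wt K_W$, and put $A=Y\setminus Y'$. Define
$$\wt f_1=\Phi_{f_0(W)}^{-1}\circ g_W\circ\Phi_W\ \text{ on }Y'_W,\qquad \wt f_1=f_1\ \text{ outside }Y'.$$
This is a quasiregular map of degree $d$, equal to $f_1$ near $V$.

Any conformal structure $\mu$ on $A$ spreads to a structure $\hat\mu$ on $\C$, as follows. On $A$ it is $\mu$. On $\wt K_W$ it is the pull-back of the standard structure by $\Phi_W$. At other points it is the pull-back under the first iterate of $\wt f_1$ that reaches $A\cup\wt K$, and it is standard if there is no such iterate. This iterate is a power of $f_1$ followed by a single block of iterates in $Y'$, which is conjugate by the $\Phi_W$ to an iterate of $g$. So the dilatation of $\hat\mu$ is at most a fixed multiple of that of $\mu$. Moreover,
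\begin{equation}\label{eq:inv}
\wt f_1^{\,*}\hat\mu=\hat\mu\ \text{ a.e.\ outside }A,\qquad \hat\mu\text{ is standard a.e.\ on }N .
\end{equation}

\subsection{Widening the ends}
We regard each $R_\ell$ as a strip whose \emph{ends} are its vertices. If there is only one vertex, we add an artificial end at a point of the equipotential part of $\partial R_\ell$. There we take for $\tau$ a real contraction in the coordinate $\log\phi_{f_1}$.

By Lemma~\ref{lem:corner} there is a qc parametrization of $\ov{R_\ell}$ minus its ends by $S_3$ that conjugates the unit translation toward each end to the germ $\tau$ at that end. In these coordinates $R_\ell\setminus N'$ is periodic near the ends, and its closure misses $\partial S_3$. After a piecewise linear change of the vertical coordinate we therefore have
\begin{equation}\label{eq:core}
R_\ell\setminus N'\subset S_1 .
\end{equation}

\begin{Proposition}\label{prop:widen}
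There is a conformal structure $\mu$ on $A$ such that, on every strip $R_\ell$, the structures $\mu$ and $\nu=f_1^*\hat\mu$ satisfy the hypotheses of Theorem~\ref{thm:strip}.
\end{Proposition}
\begin{proof}
Attach a parameter $t_e\ge1$ to each end $e$, and let $L>0$ be large. The \emph{tip} at $e$ is the part of the strip near $e$ where $|\operatorname{Re}\zeta|>L$. On this tip let $\mu$ be the structure for which $x+iy\mapsto x+it_ey$ is conformal. On the rest of $A$ let $\mu$ be the standard structure of the plane. The modulus of $\mu$ at $e$ is $4t_e$. For large $L$, each $z\in V$ has a neighborhood that meets only tips ending at $z$. So $\mu$ is $\tau_z$-invariant near $z$.

Let $z\in V$ be periodic. Then $N=N'$ near $z$. Also $z\in N$, and $z$ is not a vertex of any $R_\ell$. By \eqref{eq:A}, $z\notin\ov A$. Thus by \eqref{eq:inv}, $\hat\mu$ is $\tau_z$-invariant in a neighborhood of $z$ \emph{that does not depend on the parameters}.

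Near a non-periodic $z\in V$, the structure $\hat\mu$ equals $\mu$ on $A$ and $f_1^*\hat\mu$ off $A$. By induction on the preperiod it is $\tau_z$-invariant near $z$. So for every $z\in V$ it descends to a structure $\hat\mu_z$ on the quotient torus $\mathbb T_z$ of $\tau_z$. In particular $\nu$ is periodic at each end lying in $V$.

Now fix the $t_e$ and let $L\to\infty$. The tips shrink to points. Hence $\hat\mu$ converges a.e., with uniformly bounded dilatation, to the structure obtained by spreading the standard one. For periodic $z$ we can read $\hat\mu_z$ in a fixed fundamental annulus, so it converges in the same sense to a limit independent of all the $t_e$.

For non-periodic $z$, consider first the image of $A$ in $\mathbb T_z$. There $\hat\mu_z$ is independent of $L$, and involves only the $t_e$ of the ends at $z$. On the rest of $\mathbb T_z$ it is the pull-back of $\hat\mu_{f_1(z)}$ by the covering $\mathbb T_z\to\mathbb T_{f_1(z)}$. By induction, $\hat\mu_z$ converges a.e., with uniformly bounded dilatation, to a structure depending only on the $t_e$ of ends on the forward orbit of $z$.

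Moduli of annuli are continuous under this kind of convergence. So the modulus of $\nu$ at an end $e$ located at $z\in V$ tends to a finite number $m_e$. This number depends only on the parameters of ends on the orbit of $f_1(z)$. No end is periodic, so all those ends have smaller preperiod than $z$. Near an artificial end $\nu$ is standard, by \eqref{eq:inv}, so its modulus $m_e$ there is a constant.

We can therefore choose the $t_e$ one after another, in order of increasing preperiod, so that $4t_e>m_e$. Then we take $L$ large.
\end{proof}

Let $\eta$ be the map given by Theorem~\ref{thm:strip} on each $R_\ell$, and the identity elsewhere. It is a qc homeomorphism of $\C$ preserving $A$. Put
$$\wt f=\wt f_1\circ\eta,\qquad B=A\cap\eta^{-1}(N').$$
If $z\in A\setminus B$, then $\eta(z)$ lies in the part $S_1$ of some strip, by \eqref{eq:A} and \eqref{eq:core}. So $\wt f^*\hat\mu=\eta^*\nu=\mu$ a.e.\ on $A\setminus B$. With \eqref{eq:inv}, this shows that $\wt f$ preserves $\hat\mu$ a.e.\ outside $B$. On the other hand $\wt f(B)\subset f_1(N')=N$. The set $N$ is forward invariant and disjoint from $B$, and $\wt f=f_1$ on it. Thus \emph{every orbit visits $B$ at most once}.

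At points whose orbit visits $B$, replace $\hat\mu$ by the pull-back of the standard structure under the iterate that ends one step after the visit. The resulting structure is $\wt f$-invariant and has bounded dilatation. It is standard on $N$, and it equals $\hat\mu$ on $\wt K$. Let $\xi$ be the qc map straightening it, normalized by $\xi(z)=z+o(1)$ at infinity. Then
$$f=\xi\circ\wt f\circ\xi^{-1}$$
is a monic centered polynomial of degree $d$, and $\phi_f\circ\xi=\phi_{f_1}$ near infinity.

Put $K_W=\xi(\wt K_W)$ and $\Psi_W=\Phi_W\circ\xi^{-1}$. The map $\Psi_W$ is qc near $K_W$, sends $K_W$ onto $K_W(g)$, and satisfies $\bar\partial\Psi_W=0$ a.e.\ on $K_W$. Also
\begin{equation}\label{eq:conj}
\Psi_{f_0(W)}\circ f=g_W\circ\Psi_W\quad\text{on }\xi(\ov{Y'_W})\supset K_W .
\end{equation}

\subsection{Proofs of the results}

\begin{proof}[Proof of the Main Theorem (sufficiency)]
We show that $f\in\cR(f_0)$ and $\chi(f)=g$.

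{\bf Step 1. Critical points.} Let $c$ be a critical point of $g_v$, and put $z=\Phi_v^{-1}(c)$. Suppose that $z\in\wt K_{W'}$ for some $W'\in\cP$, $W'\neq v$. Since $Y_v$ and $Y_{W'}$ are disjoint open sets, $z=b(x)=b(x')$ for inner vertices $x\in\partial v$ and $x'\in\partial W'$. By Lemma~\ref{lem:chain}, $v$ is $g$-linked to $W'$ with link point $p_v(x)=c$. This contradicts (A2). So $\xi(z)$ lies in no $K_{W'}$ other than $K_v$.

By \eqref{eq:conj}, the local degree of $f$ at $\xi(z)$ is at least that of $g_v$ at $c$. Both $g$ and $f$ have $d-1$ critical points, counted with multiplicity. It follows that these points $\xi(z)$ are all the critical points of $f$, and that
\begin{equation}\label{eq:deg}
\deg_u f=\deg_{\Psi_W(u)}g_W\qquad\text{for all }W\in\cP,\ u\in K_W .
\end{equation}
In particular $f\in\cC_d$.

{\bf Step 2. Rays.} Let $W\in\cP$, and let $s\in\Theta_W$ be rational, landing at $x\in\partial W$. Define a curve $\gamma_{W,s}$ as the image of $R_{f_0}(s)$ under the map equal to $\Phi_W^{-1}\circ\psi_W$ on $Y'_W(f_0)$ and to $b$ elsewhere. It is continuous by Proposition~\ref{prop:insert}(1).

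The ray lies in no wake of $W$. So its part outside $Y'_W(f_0)$ lies in $N'(f_0)$, and the $b$-image of that part avoids $Y'$ and all the $R_\ell$. There $\wt f=f_1$. Together with Proposition~\ref{prop:insert}(1), this shows that $\wt f$ maps $\gamma_{W,s}$ onto $\gamma_{f_0(W),ds}$, respecting the parametrizations. Near infinity, $\xi(\gamma_{W,s})$ coincides with $R_f(s)$. By uniqueness of lifts, $\xi(\gamma_{W,s})=R_f(s)$.

By \eqref{eq:stolz} and Proposition~\ref{prop:insert}(3), we conclude that $\Psi_W(R_f(s))$ lands at $p_W(x)$ through the access of angle $\alpha_W(x)$. In particular, the two rays of every $W$-leaf land together. By Proposition~\ref{prop:criterion}, $f\in\cC(f_0)$.

{\bf Step 3. Renormalization.} By \eqref{eq:conj} and \eqref{eq:deg}, the full continuum $K_W$ coincides near each of its points with $f^{-1}(K_{f_0(W)})$. In the Riemann coordinates of the complements, $f$ therefore extends by reflection to real-analytic coverings $e_W$ of the unit circle. The qc map $\Psi_W$ induces a quasisymmetric homeomorphism $\iota_W$ from this circle to $\R/\Z$. By Step 2,
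$$\iota_{f_0(W)}\circ e_W=\delta(W)\,\iota_W$$
on a dense set, and hence everywhere.

Quasisymmetric maps are H\"older continuous. So the intervals that are mapped once around the circle by $k$ successive maps $e_W$ have length exponentially small in $k$. The usual distortion estimate then shows that the derivatives of these compositions grow exponentially. Taking thin collars in an adapted metric, we obtain disks $K_v\subset U_v\Subset U'_v$ such that the maps $f^{r(v)}:U_v\to U'_{\sigma(v)}$ form a polynomial-like map $F$ over $T$ with filled Julia set $(K_v)$.

To get $f\in\cR(f_0)$, it remains to see that $K_v(f)\subset K_v$. The map $\wt f$ equals $f_1$ along the orbits of the leaves of $P^{n+1}_W$. So $\xi$ carries these leaves for $f_1$ to the same leaves for $f$. The part of the plane of $f_1$ outside their wakes and outside $\ov{Y'_W}$ lies in $N'\setminus V$, and escapes under $\wt f$. Hence $K_W(f)\subset\xi(\ov{Y'_W})$. Since $f(K_W(f))=K_{f_0(W)}(f)$, equation \eqref{eq:conj} shows that the points of $\Psi_W(K_W(f))$ have bounded $g$-orbits. Thus $K_W(f)\subset K_W$.

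{\bf Step 4. The hybrid class.} Take the hybrid conjugacy from $F$ to $\chi(f)$. Outside the $K_v$, compose it with the B\"ottcher map of $\chi(f)$ and the inverse B\"ottcher map of $g$. This gives qc maps $\Psi'_v$ that conjugate $F$ to $g$ outside the filled Julia sets, and send the access of $R_f(\theta_v)$ to the angle $0$.

By Step 2, $\iota_v$ also sends this access to $0$. A circle conjugacy with this normalization is unique, so $\Psi'_v$ induces $\iota_v$ on the circle. Thus $\Psi_v^{-1}\circ\Psi'_v$ is qc with trivial ideal boundary values. It moves points near $K_v$ by a bounded distance in the hyperbolic metric of $\C\setminus K_v$, so it extends continuously by the identity on $K_v$. By the gluing lemma \cite[Chapter I, Lemma 2]{DH2}, the map equal to $\Psi_v$ on $K_v$ and to $\Psi'_v$ outside is qc, with $\bar\partial=0$ a.e.\ on $K_v$. These maps form a hybrid conjugacy from $F$ to $g$ respecting the markings. Hence $\chi(f)=g$.
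\end{proof}

\begin{proof}[Proof of the Main Theorem (necessity)]
Now let $f\in\cR(f_0)$ be arbitrary. Put $g=\chi(f)$, and let $h$ be the hybrid conjugacy from the renormalization $F$ to $g$.

For rational $s\in\Theta_v$, the curve $h(R_f(s))$ lands on $K_v(g)$ through an access with some angle $\omega_v(s)$. The map $\omega_v$ weakly preserves cyclic order, and $\omega_v(\theta_v)=0$. Let $D_k$ be the degree of $F^k$ on the fiber $v$. There are $D_k$ rays with angles in $\Theta_v$ that $F^k$ sends to $R_f(\theta_{\sigma^k(v)})$, and they are all the lifts of that ray. So $\omega_v$ takes them, in cyclic order, to the multiples of $1/D_k$. By monotonicity, $\omega_v(s)=\alpha_v(x)$ whenever $R_{f_0}(s)$ lands at $x$. Therefore $h(b_f(x))=p_v(x)$, and $f$ follows $g$.

Suppose that (A1) fails at $x\in\partial v\cap\partial W'$. Then $p_v(x)$ is parabolic, and hence so is $z=b_f(x)$. The components $v$ and $W'$ are periodic, and each of their cycles meets $|T|$. Points of an attracting petal close to the cycle of $z$ stay close to it, so they never leave the domain of $F$. Pushing forward along the two cycles, we find that $K_v(f)$ and $K_{W'}(f)$ both contain the tips of the attracting petals at $z$. But these two sets share at most one point.

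Suppose that (A2) fails for $v$ and $W'\in\cP$. By \eqref{eq:follow}, the point $z=b_f(x_1)=b_f(x_m)$ lies in $K_v(f)\cap K_{W'}(f)$, and it is critical for $f^{r(v)}$. Counting rays shows that $f|U_v$ already has degree $\delta(v)$, so $z$ is critical for $f$. Because $F$ is polynomial-like, each $K_W(f)$ with $W\in\cP$ coincides locally with $f^{-1}(K_{f_0(W)}(f))$. Thus the germs at $z$ of $K_v(f)$ and $K_{W'}(f)$ are both invariant under the local deck group of $f$, which has order $k\ge2$.

This group shifts cyclically the sectors between the rays landing at $z$, and each orbit consists of $k$ equally spaced sectors. So each of the two germs meets all the sectors of some orbit. But the $v$-leaf at $x_1$ confines the two germs to complementary cyclic intervals of sectors, and these cannot both contain an orbit.
\end{proof}

\begin{proof}[Proof of the Corollary]
(1) If $f_0$ is primitive there are no contact points, so (A1) and (A2) are empty. Otherwise some periodic $v\in|T|$ has a periodic contact point $x$ on its boundary. Let $u$ be the predecessor of $v$ in its $\sigma$-cycle. Take $g_u(z)=z^{\delta(u)}+c$, and take $g_{u'}(z)=z^{\delta(u')}$ for $u'\neq u$. The return map to the fiber $v$ has the form $z^D+c$. Let $c$ be the landing point of the parameter ray of this family with the periodic angle $\alpha_v(x)$. Then $g\in\cC(T)$, and the dynamical ray of that angle lands at a parabolic point \cite{DH1,EMS}. So (A1) fails.

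(2) All components in $\cP$ are now periodic. Let $W_0,\dots,W_m$ be a chain as in (A2), and let $f_0^q$ fix $W_0$ and $W_m$. The image under $f_0^q$ of the arc between their centers contains that arc. It is covered by the closures of the components $f_0^q(W_i)$, so $f_0^q$ permutes the $W_i$. Hence $x_1$ is periodic. The link point is then a periodic point in the Julia set of $g$, and is not critical.

If $f_0$ is unicritical, its critical value is an endpoint of $H$. Periodic contact points lie in $H$, so there is just one on $\partial v$, and it is fixed by the return map.

(3) By Poirier's realization theorem \cite{Po}, there is a cubic $f_0$ whose Hubbard tree has a fixed simple critical point in a component $v$, and two edges leaving it at internal angles $1/3$ and $2/3$. The edges end at a cycle of period two containing the other critical point. Each edge is mapped homeomorphically to the other, so it contains no further center. By Lemma~\ref{lem:dense} the edges contain contact points $x,x'\in\partial v$.

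Here $\cC(T)=\mathcal M\times\mathcal M$, where $\mathcal M$ is the Mandelbrot set. By (2), the image of $\chi$ is
$$(\mathcal M\setminus\{-3/4\})\times(\mathcal M\setminus\{1/4\}).$$
For every $f\in\cR(f_0)$ the periodic points $b_f(x)$ and $b_f(x')$ are repelling. So they move continuously with $f$, and the condition $b_f(x)=b_f(x')$ is both open and closed in $\cR(f_0)$. It holds for $\chi^{-1}(-1,0)$ and fails for $f_0$.
\end{proof}

Condition (A2) cannot be dropped in general. Take the quartic whose Hubbard tree has a fixed simple critical point in $v$, with edges at internal angles $1/4$, $1/2$ and $0$. The edges end at $u_2\mapsto u_1\mapsto u_0\mapsto u_0$, where $u_2$ and $u_0$ are simple critical points. Let $g_v(z)=z^2-2$, and take $z^2$ in the other two fibers. Then (A1) holds. But the ray of angle $1/4$ of $g_v$ lands at its critical point, so (A2) fails.

\end{document}
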